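\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bset}{\mathcal{B}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\polylog}{polylog}

\title{Tight Approximation for the Budgeted and the Incremental\\ Prize-Collecting Steiner-Tree Problem with Vertex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

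\begin{abstract}
We study the rooted prize-collecting Steiner-tree problem with a budget constraint in graphs where both edges and vertices have costs.
The best known polynomial algorithms lose a factor of $O(\log n)$ in the prize and exceed the budget, whereas the best known hardness bound is $\Omega(\log\log n)$.
We close this gap with a deterministic $O(\log\log n)$-approximation that obeys the budget.
Its core is a new rounding of the flow relaxation, in which partial solutions acquire expensive vertices in ascending auctions.
As a consequence, for every fixed $\eta>0$ we compute in polynomial time a single order of construction that is an $O(\log\log n)$-approximation for all budgets at once, given an additive slack of $(1+\eta)\chi$, where $\chi$ is the eccentricity of the root.
Both ratios are optimal up to constant factors, unless $\mathsf{NP}$ has quasi-polynomial algorithms.
\end{abstract}

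\section{Introduction}

An operator of a fiber-optic, power, or pipeline network rarely has the funds to reach all potential customers, and has to decide which of them to connect.
Much of the expense is incurred at junctions.
A switching center or a compressor station is paid for once, no matter how many lines meet there, and costs on the edges alone cannot express this.

Formally, an instance consists of a connected undirected graph $G=(V,E)$ with $n$ vertices, a \emph{root} $r\in V$, \emph{costs} $c\colon V\cup E\to\mathbb{Q}_{\ge0}$ with $c(r)=0$, and \emph{prizes} $p\colon V\to\mathbb{Q}_{\ge 0}$.
The cost $c(T)$ of a subgraph~$T$ is the total cost of its vertices and edges, and $p(T)$ is the total prize of its vertices.
We write $\T$ for the family of subtrees that contain $r$.
For a budget $B\ge0$, the \emph{budget problem} is
\begin{equation}\label{eq:problem}
\max\{p(T) : T\in\T,\ c(T)\le B\},
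\end{equation}
and $\OPT(B)$ denotes an optimal tree.
The problem is also known as the budgeted node-weighted Steiner-tree problem and, without a root, as the maximum covering tree problem.

Disser, Griesbach, Klimm, and Lutz~\cite{DGKL} introduced an incremental version, for edge costs, in which the budget grows over time.
An \emph{incremental solution} is a sequence of edges such that each prefix forms a tree in $\T$ and the last tree collects all prizes.
Let $\ALG(B)$ be the largest of these trees with cost at most $B$.
An algorithm is \emph{$(\alpha,\mu)$-competitive} if $\mu\,p(\ALG(B+\alpha))\ge p(\OPT(B))$ for all $B\ge0$.
Let $d(v)$ be the minimum cost of an $r$-$v$-path and let $\chi\coloneqq\max_v d(v)$.
Disser et al.\ show that a slack $\alpha\ge\chi/2$ is necessary for $\mu$ to be finite.
They obtain constant $\mu$ with slack $O(\chi)$ by solving~\eqref{eq:problem} exactly, and ask whether this is possible in polynomial time.

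As we will see, the answer is governed by the approximability of~\eqref{eq:problem}.
If only edges have costs, a constant factor is available through orienteering~\cite{Blum}.
With vertex costs, the approximability has remained open.
The best known ratio has been $O(\log n)$ since the work of Moss and Rabani~\cite{MR} in 2001, even if the budget may be exceeded by a constant factor.
The best known lower bound, due to Kortsarz and Nutov~\cite{KN}, is $\Omega(\log\log n)$.

\subsection{Our Results}

We show that the lower bound is the truth.
Throughout, $k\le n$ is the number of vertices with positive prize, and $\log\log k$ is to be read as $1$ for small $k$.
All our algorithms are deterministic, and we have not optimized the constants.

\begin{restatable}{theorem}{thmbudget}\label{thm:budget}
There is a polynomial algorithm that, given $B\ge0$, computes a tree $T\in\T$ with $c(T)\le B$ and $p(T)\ge p(\OPT(B))/O(\log\log k)$.
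\end{restatable}

Trying every vertex as the root gives the same ratio for the unrooted problem.
For the rooted problem, we are not aware of an earlier polynomial algorithm with any polylogarithmic ratio that does not exceed the budget.

The main step is a bicriterial guarantee for the \emph{net worth} $p(T)-c(T)$.
The set-cover hardness of the Steiner-tree problem with vertex costs forces a factor of $\Omega(\log k)$ in front of the cost if one insists on the full prize.
Giving up a small fraction of the prize reduces this factor exponentially.

\begin{restatable}{theorem}{thmnet}\label{thm:net}
There is a polynomial algorithm that, given $\eps\in(0,1/2]$, computes a tree $T\in\T$ with
\[
p(T)-c(T)\ \ge\ (1-\eps)\,p(T^*)-O\bigl(\log\log k+\log(1/\eps)\bigr)\,c(T^*)\qquad\text{for all }T^*\in\T.
\]
\end{restatable}

The improvement carries over to two other standard objectives.
In particular, $99\%$ of the terminals of a Steiner-tree instance can be connected at $O(\log\log k)$ times the cost of an optimal Steiner-tree.

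\begin{restatable}{corollary}{cordensity}\label{cor:density}
The maximum density $p(T)/c(T)$ of a tree $T\in\T$ can be approximated within a factor of $O(\log\log k)$ in polynomial time.
Given a quota $q\le p(G)$ and $\eps\in(0,1/2]$, one can compute in polynomial time a tree in $\T$ with prize at least $(1-\eps)q$ whose cost is $O(\log(1/\eps)\log\log k)$ times the minimum cost of collecting a prize of at least~$q$.
\end{restatable}

We then turn to growing budgets and combine Theorem~\ref{thm:budget} with capacity scaling.

\begin{restatable}{theorem}{thmincremental}\label{thm:incremental}
For every $\eta\in(0,1]$, there is a polynomial $\bigl((1+\eta)\chi,\,O(\eta^{-1}\log\log k)\bigr)$-competitive algorithm.
\end{restatable}

Finally, the ratios in Theorems~\ref{thm:budget} and~\ref{thm:incremental} are best possible.
The first statement below is the result of Kortsarz and Nutov, and the second is a direct consequence.
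We include a short proof for completeness.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $a\ge1$ be a constant and assume $\mathsf{NP}\not\subseteq\mathsf{DTIME}(n^{\polylog n})$.
Then no polynomial algorithm always finds a tree $T\in\T$ with $c(T)\le aB$ and $p(T)\ge p(\OPT(B))/o(\log\log n)$.
Moreover, no polynomial algorithm is $(a\chi,o(\log\log n))$-competitive.
\end{restatable}

\subsection{Related Work}

Klein and Ravi~\cite{KR} gave an $O(\log k)$-approximation for the Steiner-tree problem with vertex costs by repeatedly buying spiders, and this ratio is asymptotically optimal~\cite{Feige}.
Guha et al.~\cite{GMNS} studied the budget problem in the context of recovery from power outages and obtained an $O(\log^2n)$-approximation with budget $2B$.
Moss and Rabani~\cite{MR} improved the ratio to $O(\log n)$.
K\"onemann et al.~\cite{KSS} found a flaw in the underlying primal-dual subroutine and supplied a correct Lagrangian multiplier preserving $O(\log n)$-approximation.
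Bateni et al.~\cite{BHL} reduced the budget to $(1+\eps)B$ for every fixed $\eps>0$, and to $B$ in the unrooted case, again with ratio $O(\log n)$.
Their algorithm is the one used in recent applications, see, e.g., Chatterjee et al.~\cite{CRV}.
Ghuge and Nagarajan~\cite{GN} treat a directed generalization in quasi-polynomial time with ratio $O(\log n/\log\log n)$.
The hardness result of Kortsarz and Nutov~\cite{KN} rules out a constant ratio.

If only edges have costs, better ratios than ours are known.
Paul et al.~\cite{Paul} gave a $2$-approximation for the unrooted budget problem.
Blum et al.~\cite{Blum} reduced the rooted problem to orienteering at the loss of a factor of~$2$, which yields the ratio $4+\eps$ with the algorithm of Chekuri et al.~\cite{CKP}.
Hermans et al.~\cite{HLM} approximate the maximum density within a factor of $2$.
The net worth itself admits no constant-factor approximation, unless $\mathsf{P}=\mathsf{NP}$ (Feigenbaum et al.~\cite{FPS}).

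Incremental maximization was studied in general form by Bernstein et al.~\cite{BDGH}, and recently for submodular objectives by Bienkowski et al.~\cite{Bienkowski}.
For prize-collecting Steiner-trees with edge costs, Disser et al.~\cite{DGKL} gave a $(\chi,1)$-competitive algorithm on trees and a $(3\chi,8)$-competitive algorithm on general graphs, the latter without a polynomial bound on the running time.

Our proofs use several known ideas.
Letting inactive clusters pay for paths through their neighborhoods goes back to Goemans and Williamson~\cite{GW}, and was carried out for vertex costs in~\cite{KSS}.
The sets bought in our auctions are spiders as in~\cite{KR}, and the multiplicative increase of the bids is in the spirit of online covering (Alon et al.~\cite{Alon}).
Tree splitting as in Lemma~\ref{lem:split} appears in~\cite{GMNS,BHL}.
Section~\ref{sec:strict} adapts the minimum-excess decomposition of Blum et al.~\cite{Blum} from paths to trees with vertex costs, and Section~\ref{sec:scaling} follows the scaling scheme of~\cite{BDGH,DGKL}.
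The main new ingredient is to let a fractional solution set the speed at which each bid rises, so that a vertex is charged on only two of the $O(\log k)$ scales.

\section{Prize-Collecting Steiner-Tree with Net-Worth Objective}\label{sec:net}

In this section we introduce the \emph{cluster-auction algorithm} and prove Theorem~\ref{thm:net}.
Here and in Section~\ref{sec:budget}, we assume that only vertices have costs.
This is achieved by subdividing each edge with a vertex that carries its cost, which does not change $k$.
We may then identify trees with connected vertex sets.
We also assume $k\ge1$.

For $\eps\in(0,1/2]$, define
\[
L\coloneqq\lceil\log_5(20k)\rceil,\qquad
\delta\coloneqq\frac{\eps}{L+1},\qquad
K\coloneqq\lceil\log_{3/2}(1/\delta)\rceil,\qquad
C\coloneqq161+105K,
\]
so that $C=O(\log\log k+\log(1/\eps))$.
We work towards the following statement.

\begin{proposition}\label{prop:main}
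Given $B>0$, one can compute in polynomial time a number $P\ge p(\OPT(B))$ and then, for any given $\lambda>0$, a tree $T\in\T$ with
$\lambda p(T)-c(T)\ge(1-\eps)\lambda P-CB$.
\end{proposition}

We first delete all vertices with $d(v)>B$.
This affects neither $\OPT(B)$ nor the remaining distances from the root.
Next, we move every positive prize to a new leaf of cost $0$ attached to its vertex, and call these $k$ leaves \emph{terminals}.
Removing the terminals from a tree in $\T$ gives a tree of the original instance with the same cost and at least the same prize.

Consider the relaxation
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\ p^\top x\quad\text{s.t.}\quad& c^\top x\le B,\quad x\in[0,1]^V,\quad x_r=1,\\
&\text{for all $t\ne r$, there is a $t$-$r$-flow of value $x_t$ under the vertex capacities $x$.}
\end{aligned}
\end{equation}
This is a linear program of polynomial size, and the incidence vector of $\OPT(B)$ is feasible.
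We fix an optimal solution $x$ and set $P\coloneqq p^\top x$.
Since $x$ stays optimal when all prizes are multiplied by $\lambda$, it suffices to treat $\lambda=1$.
For $Z\subseteq V$, we write $x(Z)\coloneqq\sum_{v\in Z}x_v$ and $y(Z)\coloneqq\max_{v\in Z}x_v$.

\subsection{A Cluster-Auction Algorithm}

We think of prizes as money.
The algorithm grows connected clusters that pay for their own vertices, in phases $j=0,\dots,L$ with scales
\[
s_j\coloneqq5^j\cdot\frac{B}{20k},\qquad\text{so that }s_L\ge B .
\]
At scale $s$, the flow that leaves a cluster either travels a distance of about $s$ through cheap vertices or runs into a vertex of cost more than $s$.
In the first case, the cluster spends $O(s)$, and we charge this to vertices that no cluster has been near before.
In the second case, the cluster stops and bids for the expensive vertices in its way.
Its bid starts at a $\delta$-fraction of its money and rises by a factor depending on $x_v$ whenever one of these vertices $v$ is auctioned.
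Each auction has $K$ rounds, which is enough for the bids to rise by a factor of $1/\delta$ overall.
This is the only source of the factor $\log\log k$.

\paragraph{Clusters.}
The algorithm maintains a set $F\subseteq V\setminus\{r\}$ of \emph{bought} vertices, initially the terminals.
The components of $G[F]$ are the \emph{clusters}.
The \emph{residual cost} of a vertex set $Z$ is $c(Z\setminus F)$.
Until the last step of the algorithm, all paths that it considers lie in $G-r$.
For a cluster $A$ and $\rho\ge0$, the \emph{ball} $N(A,\rho)$ is the set of vertices that can be reached from $A$ by such a path of residual cost at most $\rho$, where the last vertex of the path is counted.

Each cluster $A$ has a \emph{radius} $\rho(A)\ge0$ and an amount of \emph{cash} $m(A)\ge0$, and it is either \emph{active} or \emph{dormant}.
A dormant cluster also has a \emph{bid} $b(A)\ge0$ and a set $\Gamma(A)\subseteq V$ of \emph{gates}.
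At any time, the set of \emph{covered} vertices is
\[
U\coloneqq\bigcup_{A}N(A,\rho(A)),
\]
where the union is over all current clusters.

To \emph{buy} a connected set $Z$ that meets $F$ in the phase with scale $s$ means to add $Z$ to $F$.
The clusters that meet $Z$ or are adjacent to it fuse with $Z$ into one cluster.
The new cluster is active, has radius $s$, and inherits the total cash of the fused clusters.
Their bids and gates are discarded.

An \emph{escape path} of an active cluster $A$ is a path within $N(A,5s)$ that starts in $A$ and ends outside $N(A,4s)$.
An escape path $R$ is \emph{cheap} if $c(R\setminus U)\le s$.
Algorithm~\ref{alg:main} gives the details.
In Step~\ref{st:raise}, we read $x_v/y(D)$ as $1$ if $y(D)=0$.

\begin{algorithm}[tb]
\caption{The cluster-auction algorithm}\label{alg:main}
\begin{algorithmic}[1]
\For{each terminal $t$}
  \If{$p(t)\ge20s_0$} make $\{t\}$ active with radius $s_0$ and cash $p(t)-20s_0$
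  \Else{} make $\{t\}$ dormant with radius, cash, and bid $0$ and no gates
  \EndIf
\EndFor
\For{$j=0,\dots,L$, with $s\coloneqq s_j$,}
  \For{each vertex $v$ with $s/5<c(v)\le s$} \Comment{auctions}
    \For{$K$ rounds}
      \State $\D\gets\{D : D\text{ is a dormant cluster with }v\in\Gamma(D)\}$
      \If{$\sum_{D\in\D}b(D)\ge21s$}
        \State buy $v$ with a path of least residual cost from each $D\in\D$ to a neighbor of $v$\label{st:auction}
      \Else
        \State for each $D\in\D$, move $\min\bigl\{m(D),\ b(D)\min\{1,x_v/y(D)\}\bigr\}$ from $m(D)$ to $b(D)$\label{st:raise}
      \EndIf
    \EndFor
  \EndFor
  \Repeat \Comment{growth}
    \If{there are active clusters $A\ne A'$ and a vertex $v\in N(A,5s)\cap N(A',5s)$}
      \State buy the union of paths of least residual cost from $A$ and from $A'$ to $v$\label{st:merge}
    \ElsIf{an active cluster has a cheap escape path}
      \State buy the set $Z$ given by Lemma~\ref{lem:escape}\label{st:escape}
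    \EndIf
  \Until{neither condition holds}
  \For{each active cluster $A$} \Comment{settlement}
    \State $\rho(A)\gets5s$
    \State $\Gamma_A\gets\{v : v\text{ has a neighbor in }N(A,4s)\text{, and }v=r\text{ or }c(v)>s\}$
    \If{$x(\Gamma_A)\ge y(A)/2$}
      \State make $A$ dormant with gates $\Gamma_A$, bid $\delta m(A)$, and cash $(1-\delta)m(A)$\label{st:wait}
    \ElsIf{$m(A)\ge80s$}
      \State $m(A)\gets m(A)-80s$\label{st:pay}
    \Else
      \State make $A$ dormant with cash and bid $0$ and no gates\label{st:die}
    \EndIf
  \EndFor
\EndFor
\State $Z\gets$ union of $\{r\}$ and a path of least residual cost to $r$ from each cluster $D$ with $r\in\Gamma(D)$\label{st:final}
\State \Return the component $T$ of $G[F\cup Z]$ that contains $r$
\end{algorithmic}
\end{algorithm}

We begin with some structural properties.

\begin{lemma}\label{lem:basic}
The following holds.
\begin{enumerate}
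\item[(i)] In the phase with scale $s$, up to the settlement, active clusters have radius $s$ and dormant clusters have radius at most $s$.
\item[(ii)] No vertex ever leaves $U$.
\item[(iii)] Every gate of a dormant cluster $D$ has a neighbor in $N(D,\rho(D))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~(i) holds initially and is preserved by purchases, and the settlement only assigns the radius $5s$, which is the next scale.
A ball $N(A,\rho)$ can only grow when $A$, $\rho$, or $F$ grows.
By~(i), the cluster created by a purchase has at least the radius of each cluster that it absorbs, which gives~(ii).
Statement~(iii) holds when the gates are assigned, and the ball does not shrink afterwards.
\end{proof}

The next lemma completes the description of Step~\ref{st:escape}.
It shows that if an escape path is almost entirely covered, then the dormant clusters along it can be collected at a cost proportional to their radii.

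\begin{lemma}\label{lem:escape}
Suppose that, during the growth at scale $s$, the balls $N(A,5s)$ of the active clusters are pairwise disjoint and some active cluster $A$ has a cheap escape path.
Then one can find in polynomial time a non-empty set $\D$ of dormant clusters and a connected set $Z\not\ni r$ that contains $A$ and all clusters in $\D$, such that
$c(Z\setminus F)\le4\sum_{D\in\D}\rho(D)$.
\end{lemma}
\begin{proof}
Let $R=(v_0,\dots,v_\ell)$ be the escape path, and let $v_i$ be its last vertex in $N(A,s)$.
We start with $\D=\emptyset$ and let $Z$ consist of $A$ and a path of residual cost at most $s$ from $A$ to $v_i$.
While $i<\ell$, we proceed as follows.

If $v_{i+1}\notin U$, we add it to $Z$ and increase $i$ by one.
Otherwise, $v_{i+1}\in N(D,\rho(D))$ for some cluster $D$.
We have $D\ne A$ by the initial choice of $i$.
Since $v_{i+1}\in N(A,5s)$, the cluster $D$ is not one of the other active clusters either, so it is dormant.
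Let $v_{i'}$ be the last vertex of $R$ in $N(D,\rho(D))$.
We add $D$ to $\D$, and we add to $Z$ the cluster $D$ and paths from $D$ to $v_{i+1}$ and to $v_{i'}$, each of residual cost at most $\rho(D)$.
Then we set $i\gets i'$.
By the choice of $i'$, the cluster $D$ is never selected again.

The set $Z$ is connected and contains $v_i$ throughout.
With $\varrho\coloneqq\sum_{D\in\D}\rho(D)$, we have at the end
\[
c(Z\setminus F)\le s+c(R\setminus U)+2\varrho\le2s+2\varrho .
\]
On the other hand, $Z$ connects $A$ to $v_\ell\notin N(A,4s)$, so $c(Z\setminus F)>4s$.
Hence $\varrho>s$, which shows that $\D\neq\emptyset$ and $c(Z\setminus F)\le4\varrho$.
\end{proof}

\subsection{Analysis of the Algorithm}

We first show that every cluster can afford what it has bought.
Beyond its cash and its bid, it holds a reserve proportional to its radius.

\begin{lemma}\label{lem:solvent}
After the initialization, after each purchase, after each auction round, and after each settlement, every cluster $A$ satisfies
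\begin{equation}\label{eq:solvent}
p(A)-c(A)\ \ge\
\begin{cases}
m(A)+20\rho(A)&\text{if $A$ is active,}\\
m(A)+b(A)+4\rho(A)&\text{if $A$ is dormant.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The inequality holds initially because terminals have cost $0$, and Step~\ref{st:raise} does not change $m(D)+b(D)$.
Before the settlement, the right-hand side for an active cluster is $m(A)+20s$.
The new radius $5s$ contributes $20s$ if $A$ becomes dormant and $100s$ if it stays active.
In the latter case the cash drops by $80s$.
Thus, the right-hand side does not increase in Steps~\ref{st:wait}, \ref{st:pay}, and~\ref{st:die}.

Now consider the purchase of a set $Z$.
The net worth of the new cluster is the total net worth of the fused clusters minus $c(Z\setminus F)$, and its cash is their total cash.
It therefore suffices to show that the terms other than cash in~\eqref{eq:solvent}, summed over the fused clusters, amount to at least $c(Z\setminus F)+20s$.
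\begin{itemize}
\item In Step~\ref{st:auction}, Lemma~\ref{lem:basic}(iii) gives $c(Z\setminus F)\le s+\sum_{D\in\D}\rho(D)$, and the clusters in $\D$ contribute at least $21s+4\sum_{D\in\D}\rho(D)$.
\item In Step~\ref{st:merge}, we have $c(Z\setminus F)\le10s$, and the two active clusters contribute $40s$.
\item In Step~\ref{st:escape}, the active cluster contributes $20s$, and the dormant clusters of Lemma~\ref{lem:escape} contribute at least $c(Z\setminus F)$.\qedhere
\end{itemize}
\end{proof}

It remains to show that enough cash reaches the root.
For a cluster $A$ that is active at the beginning of the settlement at scale $s$, we define its \emph{fresh volume} as
\[
\vol(A)\coloneqq\sum_{v\in N(A,5s)\setminus U}c(v)\,x_v ,
\]
where $U$ is taken at the beginning of the settlement.

\begin{lemma}\label{lem:volume}
Every such cluster satisfies $y(A)\le x(\Gamma_A)+\vol(A)/s$.
The sum of the fresh volumes over all phases and all such clusters is at most $c^\top x$.
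\end{lemma}
\begin{proof}
Choose $t\in A$ with $x_t=y(A)$ and consider any $t$-$r$-path in $G$.
Let $w$ be its first vertex outside $N(A,4s)$, which exists because balls do not contain $r$.
If $w=r$ or $c(w)>s$, then $w\in\Gamma_A$.
Otherwise, $w\in N(A,5s)$, and the part of the path up to $w$ is an escape path.
As the growth has ended, this escape path is not cheap.

Give each vertex $v$ a length, namely $1$ if $v\in\Gamma_A$, plus $c(v)/s$ if $v\in N(A,5s)\setminus U$.
We have shown that every $t$-$r$-path has length at least~$1$.
By~\eqref{eq:lp}, there is a $t$-$r$-flow of value $y(A)$ that sends at most $x_v$ through each vertex $v$.
Summing the lengths over a path decomposition of this flow yields the first claim.

For the second claim, note that the balls $N(A,5s)$ of the active clusters are pairwise disjoint when the growth ends.
The settlement adds these balls to $U$, and by Lemma~\ref{lem:basic}(ii) they stay in $U$.
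Hence, each vertex contributes to at most one fresh volume in the entire execution.
\end{proof}

We measure progress by the potential
\[
\Phi\coloneqq\sum_{A}y(A)\,m(A),
\]
where the sum ranges over all current clusters.

\begin{lemma}\label{lem:potential}
After the last phase, we have $\Phi\ge(1-\eps)P-CB$.
\end{lemma}
\begin{proof}
Initially, $\Phi\ge\sum_tx_t\,(p(t)-20s_0)\ge P-20ks_0=P-B$, where $t$ ranges over the terminals.
A purchase does not decrease $\Phi$, since it preserves the cash and $y$ is monotone under inclusion.

In a round of the auction for $v$ in which the bids are raised, $\Phi$ decreases by at most
\[
\sum_{D\in\D}b(D)\min\{y(D),x_v\}\le21s\,x_v\le105\,c(v)\,x_v ,
\]
where we used that the bids sum to less than $21s$ and that $s<5c(v)$.
Each vertex is auctioned in at most one phase, so all auctions together decrease $\Phi$ by at most $105K\,c^\top x$.

If Step~\ref{st:pay} or Step~\ref{st:die} is applied to $A$, then $x(\Gamma_A)<y(A)/2$, and Lemma~\ref{lem:volume} gives $s\,y(A)\le2\vol(A)$.
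The step decreases $\Phi$ by at most $80s\,y(A)\le160\vol(A)$.
Again by Lemma~\ref{lem:volume}, these decreases sum to at most $160\,c^\top x$.

Finally, all applications of Step~\ref{st:wait} in one phase decrease $\Phi$ by at most a $\delta$-fraction of its value at the beginning of the settlement.
Let $\Phi_j$ be the potential before phase $j$, and let $\ell_j\ge0$ be the total decrease in that phase due to Steps~\ref{st:raise}, \ref{st:pay}, and~\ref{st:die}.
Then $\Phi_{j+1}\ge(1-\delta)\Phi_j-\ell_j$, and therefore
\[
\Phi_{L+1}\ \ge\ (1-\delta)^{L+1}P-B-(160+105K)\,c^\top x\ \ge\ (1-\eps)P-CB .\qedhere
\]
\end{proof}

The last lemma shows that all of the remaining potential lies with clusters that can reach the root.

\begin{lemma}\label{lem:end}
After the last phase, all clusters are dormant, and every cluster $D$ with $y(D)\,m(D)>0$ has $r\in\Gamma(D)$.
\end{lemma}
\begin{proof}
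Every vertex is joined to $r$ by a path of cost at most $B\le s_L$.
In the last settlement, each active cluster $A$ therefore has $r\in\Gamma_A$, and it becomes dormant because $x_r=1$.

Suppose that a final cluster $D$ has $y(D)\,m(D)>0$ and $r\notin\Gamma(D)$.
Let $j$ be the phase in which it became dormant for the last time.
As it has positive cash, this happened in Step~\ref{st:wait}, with a bid of $\delta M$ and cash $(1-\delta)M$ for some $M>0$.
Since then, $D$ has not been involved in any purchase, so $y(D)$ and $m(D)+b(D)=M$ have not changed.

Every gate $v$ of $D$ satisfies $s_j<c(v)\le B\le s_L$, so it was auctioned after phase $j$.
The bid of $D$ was raised in all $K$ rounds of this auction.
Because the cash of $D$ never ran out, each round multiplied the bid by $1+a_v$, where $a_v\coloneqq\min\{1,x_v/y(D)\}$.
From $x(\Gamma(D))\ge y(D)/2$ we get $\sum_{v\in\Gamma(D)}a_v\ge1/2$.
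Thus, the final bid is
\[
b(D)=\delta M\prod_{v\in\Gamma(D)}(1+a_v)^K\ \ge\ \delta M\,(3/2)^K\ \ge\ M ,
\]
which contradicts $m(D)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\D$ be the set of final clusters that have $r$ as a gate.
By Lemma~\ref{lem:basic}(iii), the set $Z$ in Step~\ref{st:final} has residual cost at most $\sum_{D\in\D}\rho(D)$.
The returned set $T$ consists of $Z\setminus F$, the clusters in $\D$, and possibly further clusters, which have non-negative net worth by Lemma~\ref{lem:solvent}.
Using Lemmas~\ref{lem:solvent}, \ref{lem:end}, and~\ref{lem:potential} and the fact that $y\le1$, we obtain
\[
p(T)-c(T)\ \ge\ \sum_{D\in\D}\bigl(p(D)-c(D)-\rho(D)\bigr)\ \ge\ \sum_{D\in\D}m(D)\ \ge\ \Phi\ \ge\ (1-\eps)P-CB .
\]

Each purchase in Steps~\ref{st:merge} and~\ref{st:escape} reduces the number of clusters, so there are fewer than $k$ of them.
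Balls and cheap escape paths are found by shortest-path computations.
There are at most $K|V|$ auction rounds and $L+1$ settlements, and each of them multiplies a common denominator of all cash values and bids by an integer of polynomial encoding length.
Hence, the algorithm runs in polynomial time.
\end{proof}

To guess costs, let $c_{\min}$ be the smallest positive cost and let $\Bset$ consist of all numbers $2^ic_{\min}\le2c(V)$ with $i\in\{0,1,\dots\}$.
If all costs vanish, let $\Bset=\emptyset$.
The set $\Bset$ has polynomial size, and for each $Z\subseteq V$ with $c(Z)>0$ it contains a number between $c(Z)$ and $2c(Z)$.

\thmnet*
\begin{proof}
Apply Proposition~\ref{prop:main} with $\lambda=1$ for every $B\in\Bset$.
Add the largest rooted tree of cost $0$ as a further candidate, and return a candidate of maximum net worth.
The last candidate handles all $T^*$ with $c(T^*)=0$.
For any other $T^*$, take $B\in\Bset$ with $c(T^*)\le B\le2c(T^*)$.
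The corresponding candidate has net worth at least $(1-\eps)p(T^*)-2C\,c(T^*)$.
\end{proof}

\section{Prize-Collecting Steiner-Tree with a Budget}\label{sec:budget}

In this section we prove Theorem~\ref{thm:budget}.
We first derive an algorithm that may exceed the budget by a constant factor, and then remove the violation by dynamic programming.

\subsection{Exceeding the Budget}

For a subtree of a tree with a root, we call its vertex closest to the root its \emph{apex}.
Its \emph{inner cost} is the total cost of its vertices other than the apex.

\begin{lemma}\label{lem:split}
Let $T$ be a tree with a root and with inner cost $z$, and let $\tau>0$.
Then one can cover the vertices of $T$ in polynomial time by at most $1+2z/\tau$ subtrees of inner cost at most $\tau$.
\end{lemma}
\begin{proof}
Write $T_v$ for the subtree formed by $v$ and its descendants.
While the inner cost of $T$ exceeds $\tau$, take a deepest vertex $v$ for which the inner cost of $T_v$ exceeds $\tau$.
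If a child $u$ of $v$ has $c(T_u)\ge\tau/2$, we output $T_u$, whose inner cost is at most $\tau$, and delete it.
Otherwise, we collect subtrees $T_u$ of children of $v$ until their total cost lies in $[\tau/2,\tau]$.
We output their union with $v$ and delete them.
Each step reduces the inner cost of $T$ by at least $\tau/2$.
At the end, we output what is left.
\end{proof}

From now on, we fix $\eps=1/2$ and set $\beta\coloneqq4(C+1)=O(\log\log k)$.

\begin{lemma}\label{lem:list}
Given a vertex $w$ and a prize function $p'$ with at most $k$ positive values, one can compute in polynomial time a list of connected sets containing $w$ with the following property.
For every connected set $Q\ni w$, the list contains a set $Q'$ with
\[
c(Q'\setminus\{w\})\le4\,c(Q\setminus\{w\})\qquad\text{and}\qquad p'(Q')\ge p'(Q)/\beta .
\]
\end{lemma}
\begin{proof}
Make $w$ the root and set its cost to $0$.
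We put the largest rooted tree of cost $0$ on the list, which handles all $Q$ of cost $0$ or prize $0$.
It now suffices to find, for each $B\in\Bset$, a rooted tree of cost at most $2B$ and prize at least $P/\beta$, where $P$ is the number from Proposition~\ref{prop:main}.
We may assume $P>0$.

With $\lambda\coloneqq2(C+1)B/P$, the proposition yields a tree $T$ with $\lambda p'(T)\ge c(T)+B$.
By construction, all its vertices have distance at most $B$ from the root.
Lemma~\ref{lem:split} with $\tau=B$ covers $T$ by at most $2(c(T)+B)/B$ subtrees.
One of them has prize at least $B/(2\lambda)=P/\beta$.
Together with a cheapest path from the root to its apex, it costs at most $2B$.
\end{proof}

\subsection{Meeting the Budget}\label{sec:strict}

The remaining difficulty is that an optimal tree may spend almost the whole budget on reaching a distant vertex, and we cannot afford to lose a constant factor on this part.
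We therefore apply Lemma~\ref{lem:list} only to those parts of the optimal tree in which it branches or takes detours.

Let $\dist(u,v)$ be the minimum cost of a $u$-$v$-path when $u$ is not counted.
This function satisfies the triangle inequality, and $d(v)=\dist(r,v)$.
For $\theta<\theta'$, let $p_{\theta,\theta'}$ agree with $p$ on the vertices with $\theta<d(v)\le\theta'$ and vanish elsewhere.

A \emph{chain} is a sequence of triples $(u_i,\theta_i,Q_i)$, $i=1,\dots,\ell$, with the following properties.
The $u_i$ are vertices, the numbers $\theta_1<\dots<\theta_\ell$ are values of $d$, and $Q_i$ is on the list of Lemma~\ref{lem:list} for the vertex $u_i$ and the prizes $p_{\theta_{i-1},\theta_i}$.
Here, $u_0\coloneqq r$ and $\theta_0\coloneqq-1$.
The \emph{length} and the \emph{value} of the chain are, respectively,
\[
\sum_{i=1}^\ell\bigl(\dist(u_{i-1},u_i)+c(Q_i\setminus\{u_i\})\bigr)
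\qquad\text{and}\qquad
\sum_{i=1}^\ell p_{\theta_{i-1},\theta_i}(Q_i).
\]
The sets $Q_i$ and cheapest paths from $u_{i-1}$ to $u_i$ together form a connected set that contains $r$.
Its cost is at most the length of the chain.
Its prize is at least the value of the chain, because no vertex contributes to two terms of the value.

\begin{lemma}\label{lem:chain}
For every $T^*\in\T$, there is a chain of length at most $c(T^*)$ and value at least $p(T^*)/(58\beta)$.
\end{lemma}
\begin{proof}
Let $H\coloneqq\max_{v\in T^*}d(v)$ and $\Delta\coloneqq c(T^*)-H\ge0$.
Associate with each vertex $v\in T^*$ the interval $I(v)\coloneqq[d(v)-c(v),\,d(v)]$.
Adjacent vertices $u,v$ satisfy $d(v)-c(v)\le d(u)$ and $d(u)-c(u)\le d(v)$, so their intervals intersect.
Hence, the intervals of a connected set have a connected union, and the union of all intervals is $[0,H]$.
Let $\nu(z)\ge1$ be the number of intervals that contain $z\in[0,H]$.
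Then $\int_0^H(\nu-1)=\Delta$.

First, we decompose $T^*$.
The endpoints of the intervals divide $[0,H]$ into open \emph{gaps}, on each of which $\nu$ is constant.
Let $g_1,\dots,g_h$ be the gaps with $\nu=1$, from left to right, and let $v_i$ be the unique vertex of $T^*$ with $g_i\subseteq I(v_i)$.
Set $v_0\coloneqq r$ and $v_{h+1}\coloneqq v_h$.
Removing $g_1,\dots,g_h$ from $[0,H]$ leaves closed intervals $J_0,\dots,J_h$, possibly single points, where $g_i$ lies between $J_{i-1}$ and $J_i$.
Let $e_i\coloneqq\int_{J_i}(\nu-1)$, so that $\sum_ie_i=\Delta$.
Since $\nu\ge2$ almost everywhere on $J_i$, we have $|J_i|\le e_i$ and $\int_{J_i}\nu\le2e_i$.

Let $Y_i$ be the set of vertices of $T^*$ whose interval meets $J_i$.
It contains $v_i$ and $v_{i+1}$.
An interval that meets $J_i$ and extends beyond it contains $g_i$ or $g_{i+1}$.
Thus, all other vertices of $Y_i$ have their interval inside $J_i$, and
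\begin{equation}\label{eq:block}
c\bigl(Y_i\setminus\{v_i,v_{i+1}\}\bigr)\le2e_i .
\end{equation}
We claim that $Y_i$ is connected in $T^*$.
Otherwise, some path of $T^*$ has two distinct ends in $Y_i$ and a non-empty interior outside $Y_i$.
The intervals of the interior vertices all lie on the same side of $J_i$.
The intervals of both ends then contain the gap next to $J_i$ on that side, which contradicts $\nu=1$ on this gap.

If $v_i\ne v_{i+1}$, then the right end of $I(v_i)$ and the left end of $I(v_{i+1})$ both lie in $J_i$, so that $c(v_{i+1})\le d(v_{i+1})-d(v_i)+e_i$.
Together with~\eqref{eq:block} and the connectivity of $Y_i$, this gives
\begin{equation}\label{eq:step}
\dist(v_i,v_{i+1})\le d(v_{i+1})-d(v_i)+3e_i ,
\end{equation}
which also holds if $v_i=v_{i+1}$.
If $v_i\neq v_{i+1}$, we delete an edge of the path between them and so divide $Y_i$ into two \emph{parts} with roots $v_i$ and $v_{i+1}$.
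Otherwise, $Y_i$ is a single part with root $v_i$.
By~\eqref{eq:block}, the inner costs of the parts sum to at most $2e_i$.
Let $p_i$ be the total prize of the vertices $v\in T^*$ with $d(v)\in J_i$.
These vertices belong to $Y_i$, and $\sum_ip_i=p(T^*)$.

Next, we group the indices.
Scan $0,\dots,h$ from left to right and extend the current \emph{run} as long as the sum of its $e_i$ is at most $\Delta/11$.
An index that would violate this bound is declared \emph{exceptional}, and a new run starts after it.
Each exceptional index and the possibly empty run before it have a sum of more than $\Delta/11$.
Thus, there are at most $10$ exceptional indices and at most $11$ runs, and no index is exceptional if $\Delta=0$.
Let $W$ be the maximum value of a chain of length at most $c(T^*)=H+\Delta$.

Consider a run $a,\dots,a'$.
For each of its indices $i$ with $p_i>0$, choose a part of $Y_i$ that carries at least half of $p_i$, and let $u_i\in\{v_i,v_{i+1}\}$ be its root.
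Let $\theta_i$ be the largest value of $d$ in $J_i$, and let $Q_i$ be the set that Lemma~\ref{lem:list} provides for this part, with respect to the prizes between the previous threshold and $\theta_i$.
These triples form a chain of value at least $\sum_{i=a}^{a'}p_i/(2\beta)$.
By the triangle inequality, \eqref{eq:block}, and~\eqref{eq:step}, its length is at most
\[
d(v_a)+\sum_{i=a}^{a'}\bigl(\dist(v_i,v_{i+1})+8e_i\bigr)\ \le\ d(v_{a'+1})+11\sum_{i=a}^{a'}e_i\ \le\ H+\Delta .
\]
Hence, each run accounts for a prize of at most $2\beta W$.

For an exceptional index $i$, apply Lemma~\ref{lem:split} with $\tau=\Delta/4$ to the parts of $Y_i$.
This covers $Y_i$ by at most $2+16e_i/\Delta$ subtrees, so all exceptional indices together give at most $36$ subtrees.
For such a subtree $Q$ with apex $w$, let $Q'$ be the set that Lemma~\ref{lem:list} provides for $Q$, $w$, and the prizes $p$.
The chain with the single triple $(w,\max_vd(v),Q')$ has length at most $d(w)+\Delta\le H+\Delta$ and value at least $p(Q)/\beta$.
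Thus $p(Q)\le\beta W$.
Altogether, $p(T^*)\le(11\cdot2+36)\beta W=58\beta W$.
\end{proof}

We can now prove our main result.

\thmbudget*
\begin{proof}
Chains correspond to paths starting in $(r,-1)$ in an acyclic multigraph of polynomial size.
Its nodes are the pairs $(u,\theta)$.
For $\theta<\theta'$, it has one arc from $(u,\theta)$ to $(u',\theta')$ for each set on the list for $u'$ and $p_{\theta,\theta'}$, with the corresponding length and value.
Every path has at most $|V|$ arcs.

Delete all arcs that lie on no chain of length at most $B$, and let $M$ be the largest value of a remaining arc.
If $M=0$, then $p(\OPT(B))=0$ by Lemma~\ref{lem:chain}.
Otherwise, round all values down to multiples of $M/(2|V|)$.
The best chain of length at most $B$ has value at least $M$ and loses at most $M/2$ by the rounding.
Only $O(|V|^2)$ rounded totals are possible, so dynamic programming finds a shortest chain for each of them.
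We thus obtain a chain of length at most $B$ with at least half the optimal value.
By Lemma~\ref{lem:chain}, it yields a tree $T\in\T$ with $c(T)\le B$ and $p(T)\ge p(\OPT(B))/(116\beta)$.
\end{proof}

\cordensity*
\begin{proof}
Let $\sigma=O(\log\log k)$ be the ratio of Theorem~\ref{thm:budget}, and let $T^*$ be optimal for the respective problem.
Trees of cost $0$ can be optimized directly.
By trying all elements of $\Bset$, we may thus assume that we know a budget $B$ with $c(T^*)\le B\le2c(T^*)$.
One application of Theorem~\ref{thm:budget} approximates the density within a factor of $2\sigma$.

For the quota, we apply the theorem $\lceil\sigma\ln(1/\eps)\rceil$ times, each time setting the prizes collected so far to $0$, and take the union of the trees.
The prize remaining on $T^*$ is always at least the missing part of the quota.
Hence, each application reduces the missing part to at most a $(1-1/\sigma)$-fraction, and at most $\eps q$ is missing in the end.
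\end{proof}

\section{Incremental Prize-Collecting Steiner-Tree with Vertex Costs}

In this section we return to graphs with costs on both edges and vertices, and we let the budget grow.

\subsection{Scaling the Budget}\label{sec:scaling}

Any approximation for the budget problem can be made incremental at the loss of a constant factor.

\begin{lemma}\label{lem:scaling}
For every $\eta\in(0,1]$, a polynomial $\sigma$-approximation for~\eqref{eq:problem} yields a polynomial algorithm that is $\bigl((1+\eta)\chi,\,(1+16/\eta)\sigma\bigr)$-competitive.
\end{lemma}
\begin{proof}
If $\chi=0$, there is a spanning tree of cost $0$, so assume $\chi>0$.
Let $B_i\coloneqq2^i(1+\eta)\chi$, and let $i^*\ge0$ be the first index with $B_{i^*}\ge c(G)$.
For $i=0,\dots,i^*$, compute a $\sigma$-approximate tree $T_i$ for the budget $B_i$.
Traverse it from the root and append to the solution the parent edge of each vertex that is not yet connected.
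At the end, extend the solution to a spanning tree.
Once a cost of $\sum_{i\le j}B_i=(2^{j+1}-1)B_0$ is available, all vertices of $T_j$ are connected.

Fix $B\ge0$, and let $j\le i^*$ be maximal with $(2^{j+1}-1)B_0\le B+B_0$.
Then $p(\ALG(B+B_0))\ge p(\OPT(B_j))/\sigma$.
If $j=i^*$, then $\OPT(B_j)$ collects all prizes and we are done.
Otherwise, $B<4B_j$.
Add the cost of each edge of $\OPT(B)$ to its endpoint farther from the root, and apply Lemma~\ref{lem:split} with $\tau\coloneqq B_j-\chi\ge\eta B_j/2$.
This covers $\OPT(B)$ by at most $1+16/\eta$ subtrees.
Each of them, together with a cheapest path from $r$ to its apex, costs at most $B_j$.
Hence, $p(\OPT(B))\le(1+16/\eta)\,p(\OPT(B_j))$.
\end{proof}

Combining Lemma~\ref{lem:scaling} with Theorem~\ref{thm:budget} gives the claimed guarantee.

\thmincremental*

\subsection{Lower Bound for Vertex Costs}

We conclude with the matching lower bound.
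Following the idea of Kortsarz and Nutov~\cite{KN}, we stack copies of a set-cover instance so that all levels have the same total cost.
A tree that collects a noticeable part of the prize must then cover almost all elements in a typical copy.
We use that set-cover instances of size $N$ admit no $o(\log N)$-approximation in quasi-polynomial time, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\polylog n})$ (Feige~\cite{Feige}).

\thmlower*
\begin{proof}
Suppose that an algorithm as in the first statement exists.
Take a set-cover instance of size $N$, guess its optimal value $q$, and let $h\coloneqq\lceil\log_2N\rceil$.
Let $X\neq\emptyset$ be the set of elements that are still to be covered.

We build a graph with a vertex of cost $0$ for each word $z\in X^i$, $0\le i\le h$.
The empty word is the root, and each word of length $h$ has prize $|X|^{-h}$.
For each word $z$ of length $i<h$ and each set $S$, we add a vertex $(z,S)$ of cost $|X|^{-i}$ that is adjacent to $z$ and to all words $ze$ with $e\in S\cap X$.
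All other prizes and all edge costs are $0$.
Using an optimal cover below every word collects a prize of $1$ at a cost of at most $B\coloneqq hq$.
The graph has $N^{O(\log N)}$ vertices.
Thus, in quasi-polynomial time we find $T\in\T$ with $c(T)\le ahq$ and $p(T)\ge1/\mu$, where $\mu=o(\log\log N)$.

Let $\varphi_i$ be the fraction of the words of length $i$ that lie in $T$.
A word $ze$ can only lie in $T$ if $z$ and some vertex $(z,S)$ with $e\in S$ do.
Hence, $1=\varphi_0\ge\dots\ge\varphi_h\ge1/\mu$.
Give each word $z\in T$ of length $i<h$ the weight $|X|^{-i}$, so that the total weight is at least $h/\mu$, and let $\mathcal{S}_z\coloneqq\{S:(z,S)\in T\}$.
The weighted sum of the numbers $|\mathcal{S}_z|$ is $c(T)\le ahq$.
The weighted sum of the fractions of $X$ that the families $\mathcal{S}_z$ leave uncovered is at most $\sum_{i<h}(\varphi_i-\varphi_{i+1})\le1$.
By averaging, some family $\mathcal{S}_z$ has at most $2a\mu q$ sets and leaves at most a $(2\mu/h)$-fraction of $X$ uncovered.

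For large $N$, we have $2\mu/h\le h^{-1/2}$.
Repeating the procedure $O(\log N/\log\log N)$ times therefore covers all elements with $o(\log N)\cdot q$ sets, a contradiction.

For the second statement, take an instance of the budget problem and delete all vertices with $d(v)>B$, so that $\chi\le B$.
For an $(a\chi,\mu)$-competitive algorithm, the tree $\ALG(B+a\chi)$ has cost at most $(a+1)B$ and prize at least $p(\OPT(B))/\mu$.
The claim follows from the first statement.
\end{proof}

\end{document}
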